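\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{sub}[equation]{}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\crys}{\operatorname{crys}}

\title[Potential diagonalisability via Wach modules]
{Potential diagonalisability in weights $[0,p]$ via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

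\begin{document}

\begin{abstract}
We give a short proof of Bartlett's theorem on the potential diagonalisability of crystalline representations of an unramified extension of $\Qp$ with Hodge--Tate weights in $[0,p]$. We factor the Frobenius matrix of a Wach module, and scale to zero the entries below the diagonal in one of the factors. The argument works for every prime and does not need Bartlett's cyclotomic-freeness hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, let $K$ be a finite extension of $\Qp$, and let $G_K$ be its absolute Galois group. A crystalline representation of $G_K$ is potentially diagonalisable if, after restriction to an open subgroup, it shares an irreducible component of a crystalline deformation ring with a sum of characters. This is the hypothesis at $p$ in the automorphy lifting theorems of \cite{BLGGT}, and there are few cases in which it is known to hold. We prove the following.

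\begin{theoremA}
If $K/\Qp$ is unramified, then every crystalline representation $G_K\to\GL_d(\Qpbar)$ whose Hodge--Tate weights lie in $[0,p]$ is potentially diagonalisable.
\end{theoremA}

For weights in $[0,p-2]$ this is \cite[Lemma 1.4.3]{BLGGT}, and for weights in $[0,p-1]$ it is due to Gao--Liu \cite{GL14}. Both use Fontaine--Laffaille theory. For weights in $[0,p]$ it is the main theorem of Bartlett's paper \cite{Bar20}, under the further assumption that the residual representation is strongly cyclotomic-free. Our purpose is to give a simpler proof of Bartlett's theorem. The further assumption plays no part in it.

Bartlett builds a projective scheme of Breuil--Kisin modules with a Galois condition over the deformation ring. He proves that its flat part is regular, by bounding tangent spaces and comparing with Kisin's dimension formula. This uses the structure theorem of Gee--Liu--Savitt \cite[Theorem 4.1]{GLS}, its extension to $p=2$, and a study of irreducible objects and extensions in a category of mod $p$ Breuil--Kisin modules. Moduli of Breuil--Kisin modules are also the tool in the later papers \cite{BarPBT,BarIrr,BLHL}, which reach other weights and ramified fields. Recently Pham--Yin \cite{PY} have classified crystalline lattices with weights in $[0,p]$ by Breuil--Kisin modules with a connection.

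We use none of these results. From integral $p$-adic Hodge theory we take only Fontaine's $(\varphi,\Gamma)$-modules and the description of crystalline lattices by Wach modules. Both hold for arbitrary weights, and they are recalled in Section~\ref{wach}. Everything particular to the range $[0,p]$ is proved here, by calculating with matrices. In Section~\ref{shape} we show that, in a suitable basis, the Frobenius of a Wach module has matrix
\[
X\cdot\operatorname{diag}(E^{r_1},\ldots,E^{r_d})\cdot(1+w\varphi(h)).
\]
Here $X$ is invertible, $E$ and $w$ are explicit power series, and the constant matrix $h$ is the linear term of the action of $\Gamma$. In Section~\ref{deform} we show that, if the representation has no inertia invariants, then $X$ can be deformed freely: both $h$ and the action of $\Gamma$ are recovered from $X$ as fixed points of contractions. In Section~\ref{applications} we enlarge $K$ so that $X$ is upper triangular modulo the maximal ideal of the coefficients. Scaling the entries of $X$ below the diagonal then gives a disc of crystalline representations, which contains the given one and has a triangular one at its centre.

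Several ideas in this argument come from earlier work. The plan of making the reduction triangular over an unramified extension, and then connecting to a triangular lift, is that of \cite{BLGGT}, and is followed in \cite{GL14,Bar20}. Passing to irreducible constituents in order to make Frobenius nilpotent is the idea of \cite{GL14}. The variable $u$ below, and the construction of a $\Gamma$-action from a Frobenius matrix by successive approximation, go back to Fontaine and Wach \cite{Fon90,Wac97}. Berger--Li--Zhu \cite{BLZ} carried out such a construction in families of rank two, and Dousmanis \cite{Dou} extended their method. Finally, our normal form is a counterpart for Wach modules of the theorem of Gee--Liu--Savitt. Its proof by eigenvalues is in the spirit of the use of Sen operators in \cite{GL24,Pham}. What we add is the explicit factor $1+w\varphi(h)$. It gives the normal form in a few lines, and it makes successive approximation work up to weight $p$ in every rank.

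\section{Wach modules}\label{wach}

\subsection{Rings of power series}

\begin{sub}\label{notation}
From now on $K=W(k)[\frac1p]$ for a finite field $k$ of characteristic $p$. We write $I_K\subset G_K$ for the inertia group. The cyclotomic character $\chi$ has Hodge--Tate weight $-1$, as in \cite{Bar20}. It identifies $\Gamma=\operatorname{Gal}(K(\mu_{p^\infty})/K)$ with $\Zp^\times$. Let $\Delta\subset\Gamma$ be the subgroup of order $p-1$, which is trivial if $p=2$. For $\gamma\in\Gamma$ define $c_\gamma\in\Zp$ by
\[
\chi(\gamma)^{p-1}=1+pc_\gamma .
\]
Let $\gamma_0$ be the element with $\chi(\gamma_0)=1+p$. Then $c_{\gamma_0}$ is a unit.

Let $L\subset\Qpbar$ be a finite extension of $\Qp$ containing the image of every embedding $\tau\colon K\to\Qpbar$. It has integers $\cO$, uniformiser $\varpi$ and residue field $\FF$. The letter $R$ denotes either $\cO$ or $\cO[[t]]$, and $\fm$ is its maximal ideal. Put $W_R=W(k)\otimes_{\Zp}R=\prod_\tau R$, and similarly for quotients of $R$. The Frobenius of $W(k)$ gives an $R$-linear automorphism $\varphi$ of $W_R$, which permutes the factors cyclically. We let $\Gamma$ act trivially on $W_R$, and extend both actions to $W_R[[\pi]]$ by
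\[
\varphi(\pi)=(1+\pi)^p-1,\qquad \gamma(\pi)=(1+\pi)^{\chi(\gamma)}-1 .
\]
Finally put
\[
u=\sum_{\delta\in\Delta}\delta(\pi),\qquad E=u+p,\qquad S_R=W_R[[u]] .
\]
\end{sub}

The following facts are standard.

\begin{lemma}\label{rings}
\begin{enumerate}
\item The ring of $\Delta$-invariants in $W_R[[\pi]]$ is $S_R$.
\item Modulo $u^2$ we have $\varphi(u)\equiv p^{p-1}u$ and $\gamma(u)\equiv(1+pc_\gamma)u$.
\item $E$ is a unit multiple of $\varphi(\pi)/\pi$, and $\varphi(u)$ is a unit multiple of $uE^{p-1}$. In particular $u^2E^p$ divides $\varphi(u)^2$.
\item Each $\gamma(E)$ is a unit multiple of $E$, and $\gamma_0(E)\equiv(1+p)E$ modulo $E^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq1$ the coefficient of $\pi^n$ in $u$ is $\sum_{a^{p-1}=1}\binom an$. This is zero for $n<p-1$, and is $(p-1)/(p-1)!$ for $n=p-1$. So $u$ is a unit multiple of $\pi^{p-1}$. The lowest term of a $\Delta$-invariant series has degree divisible by $p-1$, and successively subtracting multiples of powers of $u$ gives (1). Comparing coefficients of $\pi^{p-1}$ gives (2).

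Let $\zeta$ be a primitive $p$-th root of unity. The series $E=1+\sum_{a^{p-1}=1}(1+\pi)^a$ vanishes at $\pi=\zeta-1$, so it is divisible by the Eisenstein polynomial $\varphi(\pi)/\pi$. Both have constant term $p$, so the quotient is a unit. The rest of (3) follows, because $u$ is a unit multiple of $\pi^{p-1}$ and $2p-2\geq p$.

The first part of (4) follows from (3), since $\gamma(\pi)/\pi$ is a unit. The substitution $\pi\mapsto(1+\pi)^{1+p}-1$ fixes the simple zero $\zeta-1$ of $E$ and has derivative $1+p$ there. Hence $\gamma_0(E)/E$ takes the value $1+p$ at this zero, which is the second part.
\end{proof}

\subsection{Crystalline lattices}

\begin{sub}
Let $\mathbf{A}_K$ be the $p$-adic completion of $W(k)((\pi))$. Fontaine \cite[A.3.4]{Fon90} constructs an exact equivalence $T\mapsto D(T)$, from continuous representations of $G_K$ on finitely generated $\Zp$-modules to \'etale $(\varphi,\Gamma)$-modules over $\mathbf{A}_K$. It preserves ranks and lengths.

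By a \emph{Wach module} over $R$ we mean a finite free $W_R[[\pi]]$-module $N$ with a semilinear endomorphism $\varphi$ and a commuting continuous semilinear action of $\Gamma$, such that $\Gamma$ acts trivially on $N/\pi N$ and the span of $\varphi(N)$ contains $E^pN$.
\end{sub}

\begin{theorem}[Wach, Colmez, Berger]\label{berger}
Let $T$ be a continuous representation of $G_K$ on a finite free $\cO$-module. Then $T[\frac1p]$ is crystalline with Hodge--Tate weights in $[0,p]$ if and only if $D(T)\cong\mathbf{A}_K\otimes_{W(k)[[\pi]]}N$ for a Wach module $N$ over $\cO$. In this case $(N/\pi N)[\frac1p]\cong D_{\crys}(T[\frac1p])$ as $\varphi$-modules.
\end{theorem}

This is \cite[Proposition III.4.2 and Th\'eor\`eme III.4.4]{Ber04}, which builds on \cite{Wac96,Col99} and uses the opposite sign for the weights. The result there holds for any interval of weights, and is stated with $\Zp$-coefficients. The ring $\cO$ acts on $N$ by functoriality. By the Auslander--Buchsbaum formula each $\tau$-component of $N$ is then free over $\cO[[\pi]]$, and the ranks agree because $\varphi$ permutes the components.

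\begin{definition}\label{datum}
A \emph{Wach datum} $(P,G)$ over $R$ consists of a matrix $P\in\Mat_d(S_R)$ with $E^pP^{-1}\in\Mat_d(S_R)$, and a continuous map $\gamma\mapsto G_\gamma$ from $\Gamma$ to $1+u\Mat_d(S_R)$, such that
\[
P\varphi(G_\gamma)=G_\gamma\gamma(P),\qquad G_{\gamma\gamma'}=G_\gamma\gamma(G_{\gamma'}).
\]
It is \emph{nilpotent} if $P\varphi(P)\cdots\varphi^{m-1}(P)\equiv0$ modulo $(\fm,u)$ for some $m\geq1$.
\end{definition}

A Wach datum defines a Wach module with a basis $e=(e_1,\ldots,e_d)$, by $\varphi(e)=eP$ and $\gamma(e)=eG_\gamma$. Conversely, by Lemma~\ref{rings}(1), a basis of a Wach module which is fixed by $\Delta$ gives a Wach datum.

\begin{sub}\label{families}
A Wach datum over $R=\cO[[t]]$ gives a continuous representation $G_K\to\GL_d(R)$, as follows. Put $R_n=R/\fm^n$. Since $E$ is a unit in $\mathbf{A}_K$, the datum makes $D_n=W_{R_n}((\pi))^d$ an \'etale $(\varphi,\Gamma)$-module. Write $D_n=D(T_n)$. By exactness, $D(T_n\otimes_{R_n}M)=D_n\otimes_{R_n}M$ for every finite $R_n$-module $M$. As $D_n$ is flat over $R_n$, so is $T_n$. Thus $T_n$ is free of rank $d$, and $T_{n+1}\otimes_{R_{n+1}}R_n=T_n$. The representation is $\varprojlim T_n$. The same formula shows that its specialisation at $t=a$, for $a\in\varpi\cO$, is the representation attached to the specialised datum.
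\end{sub}

\begin{lemma}\label{nilpotent}
Let $T$ be the representation attached to a Wach datum over $\cO$. If $T^{I_K}=0$ then the datum is nilpotent.
\end{lemma}

\begin{proof}
Let $N$ be the Wach module and let $D=D_{\crys}(T[\frac1p])$. The product in Definition~\ref{datum} is the matrix of $\varphi^m$. So if the datum is not nilpotent, then $\varphi$ is not topologically nilpotent on the $\varphi$-stable lattice $N/\pi N\subset D$, and $0$ is a slope of $D$. By the Dieudonn\'e--Manin theorem, $\varphi$ fixes some non-zero $x\in W(\overline k)[\frac1p]\otimes_KD$. The weights are non-negative, so $\operatorname{Fil}^0D=D$. Hence $x$ lies in $\operatorname{Fil}^0(B_{\crys}\otimes_KD)^{\varphi=1}=T[\frac1p]$. But $x$ is fixed by $I_K$.
\end{proof}

\section{The shape of Frobenius}\label{shape}

\subsection{The linear term}

\begin{sub}
For $h\in\Mat_d(W_R)$ and $\gamma\in\Gamma$ consider the set
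\[
\cG_\gamma(h)=1+c_\gamma uh+u^2\Mat_d(S_R).
\]
Given a Wach datum, there is a unique $h$ such that $G_\gamma\in\cG_\gamma(h)$ for all $\gamma$. Indeed, write $G_\gamma\equiv1+uH_\gamma$ modulo $u^2$, with $H_\gamma\in\Mat_d(W_R)$. The cocycle relation gives $H_{\gamma\gamma'}=H_\gamma+(1+pc_\gamma)H_{\gamma'}$. As $\Gamma$ is abelian, $c_\gamma H_{\gamma'}=c_{\gamma'}H_\gamma$, and so $h=c_{\gamma_0}^{-1}H_{\gamma_0}$ works. We call $h$ the \emph{linear term} of the datum.
\end{sub}

\begin{sub}
Since $\varphi(u)\equiv u^p\equiv E^p$ modulo $p$, we can define
\[
w=\frac{\varphi(u)-E^p}{p}\in\Zp[[u]],\qquad Z_h=1+w\varphi(h).
\]
By Lemma~\ref{rings}(2),
\begin{equation}\label{wexp}
w\equiv-p^{p-1}+(p^{p-2}-p^{p-1})u \pmod{u^2}.
\end{equation}
In particular $w\in(p,u)$, so $Z_h\in\GL_d(S_R)$.
\end{sub}

The next lemma is the key to the proof. It says that $Z_h$ trivialises the action of $\Gamma$ on $\varphi^*N/E^p$, for a Wach module $N$ with linear term $h$.

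\begin{lemma}\label{key}
If $h\in\Mat_d(W_R)$ and $G\in\cG_\gamma(h)$, then $Z_h\varphi(G)\equiv\gamma(Z_h)$ modulo $E^p$.
\end{lemma}

\begin{proof}
We calculate in $S_R/E^p$. This ring has an action of $\Gamma$ and no $p$-torsion. In it we have $pw=\varphi(u)$ and $\varphi(u)^2=0$, so $w^2=0$. Applying $\varphi$ to the congruences $\gamma(u)\equiv(1+pc_\gamma)u$ and $G\equiv1+c_\gamma uh$ modulo $u^2$, we find
\[
\gamma(w)=(1+pc_\gamma)w,\qquad \varphi(G)=1+pc_\gamma w\varphi(h).
\]
Therefore $Z_h\varphi(G)=1+(1+pc_\gamma)w\varphi(h)=\gamma(Z_h)$.
\end{proof}

\subsection{A normal form}

A \emph{weight} is a diagonal matrix $r\in\Mat_d(W_\cO)=\prod_\tau\Mat_d(\cO)$ whose diagonal entries $r_{\tau,j}$ are integers in $[0,p]$. We write $E^r$ for the diagonal matrix with entries $E^{r_{\tau,j}}$, and likewise $p^r$ and $p^{p-r}$.

\begin{proposition}\label{normal}
Let $T$ be a stable $\cO$-lattice in a crystalline representation with Hodge--Tate weights in $[0,p]$. Suppose that $T/\varpi T$ has a $G_K$-stable complete flag. Then $T$ is attached to a Wach datum $(P,G)$, with linear term $h$, such that
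\[
P=XE^rZ_h
\]
for some weight $r$ and some $X\in\GL_d(S_\cO)$, and such that $X$ and $h$ are upper triangular modulo $\varpi$.
\end{proposition}

We first prove a lemma about one factor $S=\cO[[u]]=\cO[[E]]$ of $S_\cO$.

\begin{lemma}\label{stable}
Let $Q\in\Mat_d(S)$ satisfy $E^pQ^{-1}\in\Mat_d(S)$. Suppose that the kernel $\Lambda$ of $Q$ on $(S/E^p)^d$ is stable under $\gamma_0$, acting on each coordinate. Then there are integers $r_j\in[0,p]$ and a matrix $g\in\GL_d(\cO)$, upper triangular modulo $\varpi$, such that
\[
Qg\in\GL_d(S)\operatorname{diag}(E^{r_1},\ldots,E^{r_d}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{rings}(4), $\gamma_0$ acts on $(S/E^p)[\frac1p]=L[E]/E^p$ by a triangular matrix with the distinct diagonal entries $(1+p)^i$, for $0\leq i<p$. So this ring contains an element $s\equiv E$ modulo $E^2$ with $\gamma_0(s)=(1+p)s$. The eigenspaces of $\gamma_0$ on $(L[E]/E^p)^d$ are the $s^iL^d$. Since $\Lambda[\frac1p]$ is stable under $\gamma_0$ and under multiplication by $s$, there are subspaces $U_0\subset\cdots\subset U_{p-1}\subset U_p=L^d$ with
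\[
\Lambda[\tfrac1p]=\bigoplus_{i=0}^{p-1}s^iU_i .
\]

The images $\overline U_i$ of the $U_i\cap\cO^d$ form a flag in $\FF^d$. Any two flags have a common adapted basis. Applying this with the standard flag, we get an invertible upper triangular matrix over $\FF$ such that each $\overline U_i$ is spanned by some of its columns $\overline g_j$. Let $n_j$ be the least $i$ with $\overline g_j\in\overline U_i$, and lift $\overline g_j$ to $g_j\in U_{n_j}\cap\cO^d$. The $g_j$ are the columns of a matrix $g\in\GL_d(\cO)$, and $U_i$ is spanned by those $g_j$ with $n_j\leq i$.

Thus $\Lambda[\frac1p]$ is generated over $L[E]/E^p$ by the $s^{n_j}g_j$, or equally by the $E^{n_j}g_j$. The quotient of $(S/E^p)^d$ by $\Lambda$ has no $p$-torsion, because $\Lambda$ is the kernel of an endomorphism. Nor has the quotient by the $S$-span of the $E^{n_j}g_j$. So $\Lambda$ equals this span. Taking preimages in $S^d$ gives
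\[
E^pQ^{-1}S^d=g\operatorname{diag}(E^{n_1},\ldots,E^{n_d})S^d,
\]
which is the assertion with $r_j=p-n_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
Let $N$ be the Wach module of $T$, let $\overline N=N/\varpi N$, and let $(\overline T_i)$ be the flag in $T/\varpi T$. We have $D(T/\varpi T)=\overline N[\frac1\pi]$. The submodule $\overline N_i=\overline N\cap D(\overline T_i)$ is stable under $\varphi$ and $\Gamma$. It is a direct summand of rank $i$, because $W_\FF[[\pi]]$ is a product of discrete valuation rings. Choose a basis $(e_i)$ of $N$ such that each $e_i$ reduces into $\overline N_i$. Replacing $e_i$ by $\frac1{p-1}\sum_{\delta\in\Delta}\delta(e_i)$ keeps this property and does not change $e_i$ modulo $\pi$. So we may take the basis to be fixed by $\Delta$. We obtain a Wach datum in which $P$, the $G_\gamma$ and the linear term $h$ are upper triangular modulo $\varpi$.

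Put $Q=PZ_h^{-1}$. By Lemma~\ref{key},
\[
G_\gamma\gamma(Q)=P\varphi(G_\gamma)\gamma(Z_h)^{-1}=QZ_h\varphi(G_\gamma)\gamma(Z_h)^{-1}\equiv Q\pmod{E^p}.
\]
So $Qx\equiv0$ modulo $E^p$ implies $Q\gamma(x)\equiv G_\gamma\gamma(Qx)\equiv0$, and Lemma~\ref{stable} applies to each $\tau$-component of $Q$. We get $Qg=X'E^r$, where $r$ is a weight, $X'\in\GL_d(S_\cO)$, and $g\in\GL_d(W_\cO)$ is upper triangular modulo $\varpi$.

Now change basis by the constant matrix $b=\varphi^{-1}(g)$. The linear term becomes $b^{-1}hb$, and the Frobenius matrix becomes
\[
b^{-1}Pg=b^{-1}(Qg)(g^{-1}Z_hg)=(b^{-1}X')E^rZ_{b^{-1}hb}.
\]
Both are still upper triangular modulo $\varpi$. Since $E$ is not a zero divisor modulo $\varpi$, the same holds for $X=b^{-1}X'$.
\end{proof}

\section{Deformations of Wach modules}\label{deform}

\subsection{An equation for the linear term}

\begin{sub}
Fix a weight $r$ and let $X\in\GL_d(S_R)$. Write $X=X_0+X_1u+\cdots$ and $Q=XE^r=A+Q_1u+\cdots$, with coefficients in $\Mat_d(W_R)$. Put $B=p^pA^{-1}$ and $C=-pQ_1A^{-1}$. Explicitly,
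\begin{equation}\label{ABC}
A=X_0p^r,\qquad B=p^{p-r}X_0^{-1},\qquad C=-(pX_1+X_0r)X_0^{-1},
\end{equation}
so all three lie in $\Mat_d(W_R)$. Define a map $\Theta_X$ from $\Mat_d(W_R)$ to itself by
\[
\Theta_X(h)=C+Af(\varphi(h))B,\qquad f(y)=(y-p^{p-2}y^2)(1-p^{p-1}y)^{-1}.
\]
\end{sub}

\begin{lemma}\label{first}
Let $h\in\Mat_d(W_R)$ and $P=XE^rZ_h$. For each $\gamma\in\Gamma$, the map
\[
\Psi_\gamma(G)=P\varphi(G)\gamma(P)^{-1}
\]
sends $\cG_\gamma(h)$ into $\cG_\gamma(\Theta_X(h))$. In particular, if $P$ belongs to a Wach datum with linear term $h$, then $\Theta_X(h)=h$.
\end{lemma}

\begin{proof}
Let $G\in\cG_\gamma(h)$ and put $Y=Z_h\varphi(G)\gamma(Z_h)^{-1}$. Then
\begin{equation}\label{split}
\Psi_\gamma(G)=Q\gamma(Q)^{-1}+Q(Y-1)\gamma(Q)^{-1}.
\end{equation}
The first term has entries in $S_R$ because $E/\gamma(E)$ is a unit. So does the second, because $E^p$ divides $Y-1$ by Lemma~\ref{key}.

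It remains to compute \eqref{split} modulo $u^2$, which we may do over $W_R[\frac1p][[u]]$. Put $y=\varphi(h)$. By Lemma~\ref{rings}(2) and \eqref{wexp}, the constant term of $Z_h$ is $1-p^{p-1}y$, and
\[
\varphi(G)\equiv1+c_\gamma u\,p^{p-1}y,\qquad \gamma(Z_h)\equiv Z_h+c_\gamma u\,(p^{p-1}-p^p)y .
\]
These are polynomials in $y$, so they commute, and
\[
Y-1\equiv c_\gamma u\Big(p^{p-1}y-(p^{p-1}-p^p)y(1-p^{p-1}y)^{-1}\Big)=c_\gamma u\,p^pf(y).
\]
The second term of \eqref{split} is therefore $c_\gamma uAf(y)B$ modulo $u^2$. As $\gamma(Q)\equiv Q+pc_\gamma uQ_1$, the first term is $1+c_\gamma uC$. This proves the first assertion. For the second, note that $\Psi_{\gamma_0}$ fixes $G_{\gamma_0}$ and that $c_{\gamma_0}$ is a unit.
\end{proof}

\subsection{Lifting}

\begin{proposition}\label{lift}
Let $(P^\circ,G^\circ)$ be a nilpotent Wach datum over $\cO$ with linear term $h^\circ$. Suppose that $P^\circ=X^\circ E^rZ_{h^\circ}$ for a weight $r$ and $X^\circ\in\GL_d(S_\cO)$. Let $X\in\GL_d(S_R)$ be congruent to $X^\circ$ modulo $\fm$.
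\begin{enumerate}
\item There is a unique Wach datum $(P,G)$ over $R$ whose linear term $h$ satisfies $h\equiv h^\circ$ modulo $\fm$ and $P=XE^rZ_h$.
\item If $X$ is upper triangular, and $h^\circ$ is upper triangular modulo $\varpi$, then $P$ and all the $G_\gamma$ are upper triangular.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the contraction principle twice, in the following form. If some iterate of a self-map of a non-empty complete metric space is a contraction, then the map has a unique fixed point. This point lies in every non-empty closed subset which the map preserves.

\emph{Step 1: the linear term.} By Lemma~\ref{first}, $h$ has to be a fixed point of $\Theta_X$ in $\mathcal H=h^\circ+\fm\Mat_d(W_R)$. We show there is exactly one. Write a bar for reduction modulo $\fm$. By \eqref{ABC}, the matrices $\overline A,\overline B,\overline C$ are the same for $X$ as for $X^\circ$. Lemma~\ref{first} gives $\Theta_{X^\circ}(h^\circ)=h^\circ$, so $\Theta_X$ preserves $\mathcal H$. Multiply this equation on the right by $A$ and reduce. Since $CA=-pQ_1$ and $BA=p^p$, we get
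\begin{equation}\label{hA}
\overline h\,\overline A=0,
\end{equation}
where $\overline h$ is the reduction of $h^\circ$.

Let $x\in\mathcal H$ and $z\in\fm^n\Mat_d(W_R)$ with $n\geq1$. Since $p\in\fm$, the difference $\Theta_X(x+z)-\Theta_X(x)$ is given modulo $\fm^{n+1}$ by
\[
\ell(z)=\overline A\,\varphi\big(z-p^{p-2}(\overline hz+z\overline h)\big)\,\overline B .
\]
Here $\ell$ is an $\FF$-linear endomorphism of $\Mat_d(W_\FF)$, extended to $\Mat_d(W_\FF)\otimes_\FF\fm^n/\fm^{n+1}$. The terms involving $\overline h$ vanish unless $p=2$.

Let $J_m$ be the right ideal of $\Mat_d(W_\FF)$ generated by $\overline A\varphi(\overline A)\cdots\varphi^{m-1}(\overline A)$. The image of $\ell$ lies in $J_1$. If $z\in J_m$ with $m\geq1$, then $\overline hz=0$ by \eqref{hA} and $z\overline h\in J_m$, so $\ell(z)\in J_{m+1}$. Now $\overline A$ is the reduction of $P^\circ$ modulo $(\varpi,u)$, so nilpotence gives an $m$ with $J_m=0$. Then $\ell^m=0$, and $\Theta_X^m$ is a contraction of $\mathcal H$ for the $\fm$-adic metric. Let $h$ be the fixed point of $\Theta_X$ and put $P=XE^rZ_h$. Clearly $E^pP^{-1}\in\Mat_d(S_R)$.

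\emph{Step 2: the action of $\Gamma$.} By Lemma~\ref{first}, $\Psi_\gamma$ preserves $\cG_\gamma(h)$, and $G_\gamma$ has to be a fixed point in this set. For $H\in\Mat_d(S_R)$ we have
\[
\Psi_\gamma(G+u^2H)-\Psi_\gamma(G)=u^2P\varphi(H)U,\qquad U=(\varphi(u)/u)^2\gamma(P)^{-1},
\]
and $U\in\Mat_d(S_R)$ by Lemma~\ref{rings}(3) and (4). Iterating,
\[
\Psi_\gamma^m(G+u^2H)-\Psi_\gamma^m(G)\in u^2P\varphi(P)\cdots\varphi^{m-1}(P)\,\varphi^m(H)\Mat_d(S_R).
\]
The ideal $(\fm,u)$ is stable under $\varphi$. It contains the entries of $P\varphi(P)\cdots\varphi^{m-1}(P)$, since $P\equiv P^\circ$ modulo $\fm$. So $\Psi_\gamma^m$ is a contraction, if the distance from $G$ to $G+u^2H$ is measured by the $(\fm,u)$-adic size of $H$. Let $G_\gamma$ be the unique fixed point of $\Psi_\gamma$ in $\cG_\gamma(h)$.

The matrix $G_\gamma\gamma(G_{\gamma'})$ is fixed by $\Psi_{\gamma\gamma'}$. It lies in $\cG_{\gamma\gamma'}(h)$, because $c_{\gamma\gamma'}=c_\gamma+(1+pc_\gamma)c_{\gamma'}$. Hence it equals $G_{\gamma\gamma'}$. The graph of $\gamma\mapsto G_\gamma$ is defined by the closed conditions $G\in\cG_\gamma(h)$ and $P\varphi(G)=G\gamma(P)$. As $\Mat_d(S_R)$ is compact, this map is continuous. This proves (1).

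\emph{Step 3: triangularity.} Under the hypotheses of (2), the matrices $A$, $B$ and $C$ are upper triangular. So the upper triangular elements of $\mathcal H$ form a non-empty closed subset preserved by $\Theta_X$. Thus $h$ is upper triangular, and so is $P$. The same argument then applies to $\Psi_\gamma$ on $\cG_\gamma(h)$.
\end{proof}

\section{Consequences for deformation rings}\label{applications}

\subsection{Potential diagonalisability}

\begin{sub}\label{formal}
Let $\overline\rho\colon G_K\to\GL_d(\FF)$ be continuous, with framed deformation ring $R^\square_{\overline\rho}$ over $\cO$. A Hodge type $\mathbf v$ is a multiset of $d$ integers for each $\tau$. Kisin \cite{Kis08} constructs a reduced $\cO$-flat quotient $R^{\mathbf v}_{\crys}$ of $R^\square_{\overline\rho}$ whose $\Qpbar$-points are the crystalline lifts with Hodge--Tate weights $\mathbf v$. Following \cite[\S1.4]{BLGGT}, two lifts \emph{connect} if they lie on a common irreducible component of some $\operatorname{Spec}(R^{\mathbf v}_{\crys}\otimes_\cO\Qpbar)$. A crystalline representation is \emph{potentially diagonalisable} if its restriction to some open subgroup connects to a sum of crystalline characters.

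We need three general properties of these notions for crystalline representations. They hold over any $p$-adic field and for any weights.
\begin{enumerate}
\item Potential diagonalisability depends only on the isomorphism class of the representation over $\Qpbar$ \cite[Lemma 1.4.1]{BLGGT}.
\item Connecting is an equivalence relation, compatible with direct sums and with restriction to open subgroups \cite[\S1.4]{BLGGT}. So potential diagonalisability is preserved by direct sums and by connecting.
\item A representation with a $G_K$-stable filtration is potentially diagonalisable if and only if the sum of its graded pieces is \cite[Lemma 2.1.2]{GL14}.
\end{enumerate}
\end{sub}

\begin{proposition}\label{connect}
Let $T$ be as in Proposition~\ref{normal}, and suppose that $T^{I_K}=0$. Then $T$ connects to a crystalline representation with a $G_K$-stable complete flag.
\end{proposition}

\begin{proof}
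Let $(P^\circ,G^\circ)$ be the Wach datum given by Proposition~\ref{normal}, with $P^\circ=X^\circ E^rZ_{h^\circ}$. It is nilpotent by Lemma~\ref{nilpotent}. Write $X^\circ=X^++\varpi X^-$ with $X^\pm\in\Mat_d(S_\cO)$ and $X^+$ upper triangular. Apply Proposition~\ref{lift} over $R=\cO[[t]]$ to
\[
X=X^++tX^- .
\]
By \ref{families}, the resulting datum gives a representation $\rho\colon G_K\to\GL_d(\cO[[t]])$. By Theorem~\ref{berger}, its specialisation $\rho_a$ at any $a\in\varpi\cO$ is crystalline with weights in $[0,p]$.

We identify two specialisations, using the uniqueness in Proposition~\ref{lift}(1) over $\cO$. At $t=\varpi$ the datum is $(P^\circ,G^\circ)$, so $\rho_\varpi\cong T$. At $t=0$ it is the datum attached to $X^+$, which is upper triangular by Proposition~\ref{lift}(2). For each $i$, the first $i$ basis vectors then span an \'etale $(\varphi,\Gamma)$-submodule of $D(\rho_0)$. So $\rho_0$ has a stable complete flag.

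Let $\overline\rho$ be the reduction of $\rho$ modulo $\fm$. There are finitely many Hodge types with weights in $[0,p]$, so infinitely many $\rho_a$ have the same type $\mathbf v$. By Weierstrass preparation, a non-zero element of $\cO[[t]]$ has finitely many zeros in $\varpi\cO$. The map $R^\square_{\overline\rho}\to\cO[[t]]$ defined by $\rho$ therefore factors through $R^{\mathbf v}_{\crys}$. Since $\cO[[t]]\otimes_\cO\Qpbar$ is a domain, $\rho_\varpi$ connects to $\rho_0$.
\end{proof}

We can now deduce the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $K/\Qp$ be finite and unramified, and let $V$ be a crystalline representation of $G_K$ over $\Qpbar$ with Hodge--Tate weights in $[0,p]$. Then $V$ is potentially diagonalisable.
\end{theorem}

\begin{proof}
By (2) and (3) of \ref{formal} we may assume that $V$ is irreducible. If $V^{I_K}\neq0$ then $V$ is unramified, hence a character, and there is nothing to prove. So it suffices to treat all $V$ with $V^{I_K}=0$, irreducible or not. This condition is unchanged when $K$ is replaced by a finite unramified extension, and it is enough to prove the theorem after such a replacement.

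Choose a model of $V$ over a finite extension $L$ of $\Qp$, and a stable $\cO$-lattice $T$ in it. After an unramified extension of $K$, the groups $G_K$ and $I_K$ have the same image in $\GL(T/\varpi T)$. This image has a normal $p$-subgroup with cyclic quotient, so its irreducible representations over $\overline{\FF}_p$ are characters. After enlarging $L$, we may therefore assume that $L$ is as in \ref{notation} and that $T/\varpi T$ has a stable complete flag.

By Proposition~\ref{connect}, $T$ connects to a crystalline representation with a stable complete flag. That representation is potentially diagonalisable by (3) of \ref{formal}. By (1) and (2), so is $V$.
\end{proof}

\subsection{Concluding remarks}

\begin{sub}
The bound on the weights comes from Lemma~\ref{key}. Modulo $u^2$, the action of $\Gamma$ on a Wach module is trivialised by the matrix $1+uh/p$, which need not be integral. Its Frobenius twist $1+\varphi(u)\varphi(h)/p$ agrees modulo $E^p$ with the integral matrix $Z_h$, because $\varphi(u)\equiv E^p$ modulo $p$. Modulo $E^{p+1}$ the element $\varphi(u)$ is no longer divisible by $p$.
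\end{sub}

\begin{sub}
In \cite{Bar20}, cyclotomic-freeness is used to control the passage from the Galois group of a Kummer tower back to $G_K$. A Wach module determines the whole action of $G_K$, so there is no such passage here. What we need in its place is nilpotence, and this is supplied by the reduction to irreducible $V$.
\end{sub}

\end{document}
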